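\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\csko}{\ensuremath{\mathsf{CorrKO}}}
\newcommand{\cso}{\ensuremath{\mathsf{CorrO}}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Anc}{\mathsf{Anc}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\price}{\mathsf{price}}

\title{Tight Adaptivity Gaps and a Polynomial-Time Algorithm\\ for Correlated Knapsack Orienteering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{correlated knapsack orienteering} (\csko), each of the $n$ points of a metric space holds a job whose size and reward are random and may be correlated. A policy starts at a root, travels distance at most $B$, and earns the rewards of the jobs it completes within total processing time $W$. Alem\'an Espinosa and Swamy proved an $\Omega(\max\{\sqrt{\log B},\sqrt{\log\log W}\})$ lower bound on the adaptivity gap. They also gave non-adaptive algorithms with ratio $O(\log\log W)$ in quasi-polynomial time and $O(\log W)$ in polynomial time.

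We improve both sides so that they meet. We prove that the adaptivity gap is $\Omega(\max\{\log n,\log B,\log\log W\})$, and we give a deterministic \emph{polynomial-time} algorithm that computes a non-adaptive $O(\min\{\log n,\log\log W\})$-approximation. Thus the gap is $\Theta(\log\log W)$ as a function of $W$ and $\Theta(\log n)$ as a function of $n$, and the best ratio possible for non-adaptive policies is attained in polynomial time.

The approximation guarantee carries over to \csko{} with cancellations. The lower bound carries over to correlated orienteering, which has a single budget $B$, and shows that its adaptivity gap is $\Theta(\log\log B)$.
\end{abstract}

\section{Introduction}

\emph{Orienteering}~\cite{GLV87} asks for a path that starts at a root $\rho$, has length at most $B$, and collects as much vertex reward as possible. In the stochastic versions introduced by Gupta et al.~\cite{GKNR12}, a vertex releases its reward only after a job of random duration has been run there. Different jobs are independent, but the size and reward of a single job may be correlated. In \emph{correlated orienteering} (\cso), travel and processing draw on one budget $B$. In \emph{correlated knapsack orienteering} (\csko), first studied by Alem\'an Espinosa and Swamy~\cite{AS24}, travel has budget $B$ and processing has its own budget $W$.

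An \emph{adaptive} policy may use the outcomes seen so far to choose its next vertex, whereas a \emph{non-adaptive} policy commits to a path in advance. Approximation ratios are measured against $\OPT$, the expected reward of the best adaptive policy. The \emph{adaptivity gap} is the worst-case ratio between $\OPT$ and the best non-adaptive expected reward. It therefore limits every non-adaptive algorithm, whatever its running time.

To our knowledge, the best previous bounds are the following.
(1) The adaptivity gap of \csko{} is $\Omega(\max\{\sqrt{\log B},\sqrt{\log\log W}\})$ and $O(\log\log W)$~\cite{AS24}.
(2) \csko{} has an $O(\log\log W)$-approximation that runs in time $(n+\log B)^{O(\log W\log\log W)}$, and an $O(\log W)$-approximation that runs in polynomial time~\cite{AS24}.
(3) The adaptivity gap of \cso{} is $\Omega(\sqrt{\log\log B})$ and $O(\log\log B)$~\cite{BN15}.

So the upper and lower bounds on the gaps differ quadratically, and the two algorithmic guarantees for \csko{} differ exponentially. What is the true gap, and can a polynomial-time algorithm match it?

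\subsection*{Our contributions}

We answer both questions.

\begin{enumerate}
\item \textbf{Adaptivity gap.} We remove the square roots from both terms of the lower bound in~\cite{AS24}.

\begin{theorem}[see Section~\ref{sec:lb}]\label{thm:gap}
For every even $m\ge4$, there is a \csko{} instance with $n=4^m+1$, $B=3m2^m$ and $W=2^{4^m+1}$ whose adaptivity gap is at least $m/576$. Hence the adaptivity gap of \csko{} is $\Omega(\max\{\log n,\log B,\log\log W\})$.
\end{theorem}

\item \textbf{Approximation algorithm.} We achieve in polynomial time the ratio that previously required quasi-polynomial time, together with a bound that does not depend on $W$.

\begin{theorem}[see Section~\ref{sec:alg}]\label{thm:alg}
There is a deterministic polynomial-time algorithm that computes a non-adaptive $O(\min\{\log n,\log\log W\})$-approximation for \csko.
\end{theorem}

By Theorem~\ref{thm:gap}, neither term in this ratio can be improved asymptotically by a non-adaptive algorithm. The same guarantee holds when jobs can be cancelled (Section~\ref{sec:cancel}).

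\item \textbf{Correlated orienteering.} Our construction also shows that the upper bound of Bansal and Nagarajan~\cite{BN15} is tight.

\begin{theorem}[see Section~\ref{sec:cso}]\label{thm:cso}
The adaptivity gap of \cso{} is $\Theta(\log\log B)$.
\end{theorem}
\end{enumerate}

Some questions remain open. We prove no upper bound for \csko{} in terms of $B$ alone, and we do not rule out better ratios for adaptive algorithms. Our hard distributions have $m+1$ support points, whereas those in~\cite{AS24} have three. They also use correlations, so they do not settle the gap for uncorrelated stochastic orienteering.

\subsection*{Technical overview}

\paragraph{The lower bound.}
The instances in~\cite{BN15,AS24} are binary trees that mirror the decision tree of an adaptive policy. We keep two devices from~\cite{AS24}: sizes are widely separated powers of two, and a rare large size that carries all the reward imposes a deadline on the start of a job. Our geometry is different. The vertices form an ultrametric with $m$ levels of nested clusters, and a job can overrun the deadlines of its cluster at each level. An adaptive policy simply leaves a cluster when this happens. It then pays $O(1)$ travel per vertex at each level, or $O(m)$ in total. A non-adaptive policy accumulates the risks of all $m$ levels. To keep their sum bounded, it must take about $m$ times fewer vertices from each cluster, and so it pays $\Omega(m^2)$ per useful vertex.

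\paragraph{The algorithm.}
The algorithms in~\cite{BN15,AS24} enumerate the points at which a good path moves from one time scale to the next. A dynamic program could avoid this enumeration, but it meets two obstacles. Let $m$ be the logarithm of the number of relevant scales.

First, different parts of the path may claim the same reward. As in the deadline-TSP algorithm of Bansal et al.~\cite{BBCM04}, this can be prevented by organizing deadlines in a binary tree and keeping one level, which loses a factor $O(m)$. Second, early jobs may delay later ones. Subsampling handles this~\cite{GKNR12,BN15,AS24}, and loses another factor $O(m)$. We pay only once, by keeping a \emph{random antichain} of the tree instead of a level. Each job survives with probability $\Theta(1/m)$, and two jobs assigned to different tree nodes both survive with probability $O(1/m^2)$. So the step that prevents double counting also performs the subsampling.

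The dynamic program must still control the remaining delays. We place a \emph{cap} on the reward in each subtree, and charge each job for the capped reward that it endangers. This is a form of the Lagrangian pricing used in~\cite{GM09,GKNR12,AS24}. A subproblem needs to know all the caps above it. These form a monotone sequence of powers of two, so a standard counting argument (cf.~\cite{CK05}) shows that there are only polynomially many possibilities.

\subsection*{Related work}

Blum et al.~\cite{BCKLMM07} gave the first constant-factor approximation for orienteering. The $(2+\epsilon)$-approximation of Chekuri et al.~\cite{CKP12} is our only subroutine. Two other lines of work are relevant.

\begin{itemize}
\item \textbf{Stochastic packing and probing.} Stochastic knapsack~\cite{DGV08}, correlated knapsack~\cite{GKMR11} and the uncorrelated version of \csko~\cite{GM09,GKNR12} all have constant adaptivity gaps. For stochastic probing under arbitrary downward-closed inner and outer constraints, Rubinstein and Singla~\cite{RS26} recently proved a gap of $\widetilde\Omega(\log^2 n)$.

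\item \textbf{Submodular orienteering.} Repeated rewards are a general difficulty in routing with submodular objectives. There, logarithmic ratios are known in quasi-polynomial time~\cite{CP05,RZ26}, and Rohwedder~\cite{R26} obtains $2^{O(\sqrt{\log n\log\log n})}$ in polynomial time. We use the fact that our rewards are monotone in time, and do not need this machinery.
\end{itemize}

\section{Preliminaries and notation}

We write $[k]=\{1,\dots,k\}$. Logarithms are base $2$, and are taken to be at least $1$ inside asymptotic notation.

A \csko{} instance has a metric $d:V\times V\to\mathbb Z_{\ge0}$ with $|V|=n$, a root $\rho$, and integer budgets $B$ and $W$. Each $v\in V$ has a job $(S_v,R_v)\in\mathbb Z_{\ge0}\times\mathbb R_{\ge0}$, and the job of $\rho$ is $(0,0)$. The jobs are independent. Each distribution is given as a list of outcomes and probabilities, with all numbers in binary.

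A policy follows a path from $\rho$ of length at most $B$, and runs the job of each vertex on the path to completion. The \emph{start time} of a job is the total size of the earlier jobs. A job is rewarded if it ends by time $W$. Define the non-increasing function
\[
\pi_v(t)=\E\bigl[R_v\cdot\mathbf 1\{S_v\le W-t\}\bigr].
\]
A job is independent of the history that leads to it. Hence a policy that starts jobs $v_1,v_2,\dots$ at (random) times $t_1,t_2,\dots$ has expected reward $\E[\sum_i\pi_{v_i}(t_i)]$. We delete all $v$ with $d(\rho,v)>B$, so that $\OPT\ge\max_v\pi_v(0)$.

For $A\subseteq V$ and $\theta>0$, Markov's inequality applied to truncated sizes gives
\begin{equation}\label{eq:markov}
\Pr\Bigl[\sum_{u\in A}S_u\ge\theta\Bigr]\le\sum_{u\in A}\E\bigl[\min\{S_u/\theta,1\}\bigr].
\end{equation}

In \emph{point-to-point orienteering}, we are given a metric with vertex rewards, endpoints $x,y$, and a bound $D$. We seek an $x$--$y$ walk of length at most $D$ whose distinct vertices have maximum total reward.

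\begin{theorem}[\cite{CKP12}]\label{thm:p2p}
For every fixed $\epsilon>0$, point-to-point orienteering has a polynomial-time $(2+\epsilon)$-approximation algorithm.
\end{theorem}

We need only ratio $3$ and polynomially bounded integer rewards. Such rewards reduce to unit rewards by making co-located copies of vertices.

\section{A tight adaptivity-gap lower bound for \csko}\label{sec:lb}

Fix an even $m\ge4$, and let $N=4^m$, $B=3m2^m$ and $W=2^{N+1}$. The vertices are $\rho$ and the integers $0,\dots,N-1$. For $0\le\ell\le m$, an \emph{$\ell$-block} is an interval $\{a4^\ell,\dots,(a+1)4^\ell-1\}$ with $a\in\mathbb Z_{\ge0}$. Let $\lev(u,v)$ be the least $\ell$ for which $u$ and $v$ share an $\ell$-block. Setting
\[
d(u,v)=2^{\lev(u,v)}\quad(u\ne v),\qquad d(\rho,v)=2^m
\]
defines an ultrametric. Let $\nxt_\ell(v)$ be the least multiple of $4^\ell$ that exceeds $v$.

Each vertex $v\neq\rho$ independently draws a \emph{type} $\tau_v\in\{0,\dots,m\}$, with $\Pr[\tau_v\ge\ell]=2^{-\ell}$ for $0\le\ell\le m$. Its job is
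\[
(S_v,R_v)=\begin{cases}
\bigl(2^{\nxt_\ell(v)},\,0\bigr)&\text{if }\tau_v=\ell<m,\\[2pt]
\bigl(W-2^{v+1}+1,\,1\bigr)&\text{if }\tau_v=m.
\end{cases}
\]
Call $v$ \emph{on time} if the jobs before it have total size less than $2^{v+1}$. Then $\pi_v(t)=2^{-m}$ for $t<2^{v+1}$, and $\pi_v(t)=0$ otherwise. So the expected reward of any policy is $2^{-m}$ times the expected number of vertices that it visits on time. Theorem~\ref{thm:gap} follows from the next two results.

\begin{theorem}\label{thm:adaptive}
Some adaptive policy for this instance has expected reward at least $1/16$.
\end{theorem}

\begin{theorem}\label{thm:nonadaptive}
Let $\rho,v_1,v_2,\dots$ be a fixed walk of length at most $B$, where $v_i\neq\rho$. Vertices may repeat, and each term receives an independent job. The expected number of on-time terms is at most $36\cdot2^m/m$. In particular, every non-adaptive policy has expected reward at most $36/m$.
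\end{theorem}

\subsection*{Proof of Theorem~\ref{thm:adaptive}: the adaptive policy}

The policy $\mathcal A$ first visits vertex $0$. After observing type $\ell$ at $v$, it moves to $\nxt_\ell(v)$. It stops instead if $\nxt_\ell(v)\ge N$, which always holds when $\ell=m$, or if the move would exceed the travel budget.

Suppose that $\mathcal A$ visits $0=w_0<w_1<w_2<\cdots$. The job at $w_{i-1}$ has size $2^{w_i}$, so $w_i$ starts at time $\sum_{k=1}^i2^{w_k}<2^{w_i+1}$. Thus every visited vertex is on time. It suffices to show that $\mathcal A$ visits at least $T:=2^{m-3}$ vertices with probability at least $1/2$, since its reward is then at least $2^{-m}T/2=1/16$.

Take i.i.d.\ types $\tau_1,\dots,\tau_T$, and define $w_0=0$ and $w_i=\nxt_{\tau_i}(w_{i-1})$ on all the nonnegative integers. This sequence can be coupled with $\mathcal A$ until $\mathcal A$ stops. Let $C_\ell$ be the number of steps $i\in[T]$ for which $w_{i-1}$ and $w_i$ lie in different $\ell$-blocks.

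\begin{claim}\label{cl:changes}
We have $\E[C_\ell]\le2T\cdot2^{-\ell}$ for all $0\le\ell\le m$.
\end{claim}

\begin{proof}
Clearly $C_0=T$. Let $\ell\ge1$. A step of type at least $\ell$ leaves its $\ell$-block and lands on a multiple of $4^\ell$. A step of type less than $\ell$ either stays in its $(\ell-1)$-block or lands on the first element of the next $(\ell-1)$-block. Hence every visited $\ell$-block is entered at its first element.

Suppose that an $\ell$-block is left by a step of type less than $\ell$. Then all steps taken from this block have type less than $\ell$, and exactly four of them change the $(\ell-1)$-block. Therefore
\[
C_\ell\le|\{i\in[T]:\tau_i\ge\ell\}|+C_{\ell-1}/4 .
\]
By induction, $\E[C_\ell]\le T2^{-\ell}+\frac14\cdot2T2^{-\ell+1}=2T2^{-\ell}$.
\end{proof}

Let $D=\sum_{\ell=0}^{m-1}2^{\ell+1}C_\ell$. Claim~\ref{cl:changes} gives $\E[C_m]\le1/4$ and $\E[D]\le4mT$. By Markov's inequality, with probability at least $1/2$ we have both $C_m=0$ and $D\le16mT=2m2^m$. In this event, all of $w_0,\dots,w_T$ are less than $N$. A step of length $2^{\ell+1}$ is counted in $C_\ell$, so the path $\rho,w_0,\dots,w_T$ has length at most $2^m+D\le B$. Thus $\mathcal A$ visits all these vertices. \qed

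\subsection*{Proof of Theorem~\ref{thm:nonadaptive}: non-adaptive policies}

Let $\eta=m/2$. Throughout this proof, sums over $\ell$ range over the $\eta$ levels $\eta,\dots,m-1$. Let $N_\ell$ be the number of $\ell$-blocks that the walk meets. For each such block, charge $2^\ell$ to the edge on which the walk first enters it. An edge of length $2^k$ is charged only for levels $\ell<k$, and at most once for each. Hence
\begin{equation}\label{eq:length}
\sum_\ell2^\ell N_\ell\le B.
\end{equation}

\begin{claim}\label{cl:kill}
If $\tau_u\ge\lev(u,v)$, then $S_u\ge2^{v+1}$.
\end{claim}

\begin{proof}
If $\tau_u=k<m$, then $u$ and $v$ share a $k$-block, so $\nxt_k(u)\ge v+1$. If $\tau_u=m$, then $S_u>W-2^N=2^N\ge2^{v+1}$.
\end{proof}

Let $n_\ell(i)$ be the number of terms before $v_i$ that lie in the $\ell$-block of $v_i$. By Claim~\ref{cl:kill}, an earlier term $u$ makes $v_i$ late on its own with probability at least
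\[
2^{-\lev(u,v_i)}\ge\sum_{\ell:\ \ell\ge\lev(u,v_i)}2^{-\ell-1}.
\]
These events are independent for different earlier terms. Using this and then the convexity of the exponential function, we obtain
\[
\Pr[v_i\text{ is on time}]\le\exp\Bigl(-\sum_\ell2^{-\ell-1}n_\ell(i)\Bigr)
\le\frac1\eta\sum_\ell\exp\bigl(-\eta2^{-\ell-1}n_\ell(i)\bigr).
\]
Within one $\ell$-block, the successive terms have $n_\ell(i)=0,1,2,\dots$. Also $\sum_{k\ge0}e^{-kx}\le1+1/x$ for $x>0$. Summing over $i$, the expected number of on-time terms is therefore at most
\[
\frac1\eta\sum_\ell N_\ell\Bigl(1+\frac{2^{\ell+1}}\eta\Bigr)
\le\frac3{\eta^2}\sum_\ell2^\ell N_\ell\le\frac{12B}{m^2}=\frac{36\cdot2^m}m .
\]
The first inequality uses $2^\ell\ge2^\eta\ge\eta$, and the second uses~\eqref{eq:length}. \qed

\section{A polynomial-time approximation algorithm for \csko}\label{sec:alg}

We now prove Theorem~\ref{thm:alg}. Section~\ref{sec:struct} defines a deterministic object, called a certified plan, and states that one of large reward exists. Section~\ref{sec:dp} shows how to find a nearly best certified plan and convert it into a policy. The existence proof is deferred to Section~\ref{sec:proof}.

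\subsection{Structural result}\label{sec:struct}

\paragraph{Time scales.}
If $\pi_v(0)=0$ for all $v$, there is nothing to prove. Otherwise, scale the rewards so that $\max_v\pi_v(0)=4n$. Then $\OPT\ge4n$.

For an integer $j\ge0$, let $\bar\pi_v(j)$ be the largest element of $\{0,1,2,4,8,\dots\}$ that is at most $\pi_v(2^j-1)$. Call $j$ \emph{critical} if $\bar\pi_v(j)>\bar\pi_v(j+1)$ for some $v$. Each vertex makes at most $1+\log(4n)$ values critical, and every critical value is at most $\log(W+1)$. Let $M=2^m$ be the least power of two that exceeds the number of critical values. Then
\[
M=O(n\log n),\qquad m=O(\min\{\log n,\log\log W\}).
\]
List the critical values in increasing order, and pad the list with the next larger integers to obtain $j_1<\dots<j_{M-1}$. For $p\in[M-1]$, define
\[
\theta_p=2^{j_p},\qquad f_v(p)=\bar\pi_v(j_p),\qquad q_v(p)=\E\bigl[\min\{S_v/\theta_p,1\}\bigr],
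\]
and set $f_v(M)=q_v(M)=0$. Both $f_v$ and $q_v$ are non-increasing. The \emph{scale} of a time $t$ is the least $p\in[M-1]$ with $t+1<2\theta_p$, or $M$ if there is no such $p$.

\begin{claim}\label{cl:round}
(a) If $t<\theta_p$, then $\pi_v(t)\ge f_v(p)$.
(b) If $t$ has scale $p$, then $\pi_v(t)\le2f_v(p)+1$.
\end{claim}

\begin{proof}
Part (a) holds because $\pi_v$ is non-increasing. For (b), let $j=\lfloor\log(t+1)\rfloor$. If $p<M$, then $j\le j_p$ and no critical value lies in $[j,j_p)$. If $p=M$, then no critical value is at least $j$, and $\bar\pi_v$ is eventually zero. In both cases $\bar\pi_v(j)=f_v(p)$. Finally, $\pi_v(t)\le\pi_v(2^j-1)\le2\bar\pi_v(j)+1$.
\end{proof}

\paragraph{The scale tree.}
Arrange $[M-1]$ as a perfect binary search tree with $m$ levels. We call its elements \emph{nodes}, and reserve \emph{vertices} for $V$. The subtree of a node $p$ is an interval $I(p)$. Let $\Anc(p)$ be the set of ancestors of $p$, including $p$ itself, and define
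\[
p^+=1+\max I(p),\qquad \Up(p)=\{b\in\Anc(p):b\ge p\},\qquad\Up(M)=\emptyset .
\]
The number $p^+$ is the lowest ancestor that has $p$ in its left subtree, or $M$ if there is none. Hence $\Up(p)=\{p\}\cup\Up(p^+)$. (This chain is the update path of a Fenwick tree~\cite{Fen94}.) Define the nonnegative differences
\[
r_v(p)=f_v(p)-f_v(p^+),\qquad h_v(p)=q_v(p)-q_v(p^+).
\]
The values $r_v(p)$ are integers, and they are at most $4n$. Telescoping gives
\begin{equation}\label{eq:tele}
f_v(p)=\sum_{b\in\Up(p)}r_v(b),\qquad q_v(p)=\sum_{b\in\Up(p)}h_v(b).
\end{equation}

\begin{definition}
A \emph{plan} $Q$ is a sequence of distinct vertex--node pairs $(v_1,p_1),(v_2,p_2),\dots$ such that $r_{v_i}(p_i)>0$ for all $i$, we have $p_1\le p_2\le\cdots$, and no $p_i$ is a proper ancestor of any $p_k$. A vertex may occur with several nodes. The plan is \emph{feasible} if the walk $\rho,v_1,v_2,\dots$ has length at most $B$. Its \emph{reward} is $r(Q)=\sum_ir_{v_i}(p_i)$. We write $Q_b$ for the subsequence of pairs whose node lies in $I(b)$.
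\end{definition}

\begin{definition}
Let $\Lambda$ be the least power of two that is at least $4n^2$. A \emph{cap assignment} gives each node $b$ a value $\lambda_b\in\{1,2,4,\dots,\Lambda\}$, such that no node has a larger cap than its parent. It \emph{certifies} a plan $Q$ if the following hold.
\begin{itemize}
\item[(C1)] (Cap) $r(Q_b)\le\lambda_b$ for every node $b$.
\item[(C2)] (Price) $\price(v,p):=\sum_{b\in\Up(p)}\lambda_b\,h_v(b)\le18\,r_v(p)$ for every pair $(v,p)$ of $Q$.
\end{itemize}
A plan is \emph{certified} if some cap assignment certifies it.
\end{definition}

\begin{theorem}[Main structural result]\label{thm:struct}
There is a feasible certified plan with reward at least $\OPT/(2560m)$.
\end{theorem}

\subsection{Dynamic program and non-adaptive policy}\label{sec:dp}

\begin{lemma}\label{lem:dp}
In polynomial time, we can find a feasible certified plan whose reward is at least one third of the reward of every feasible certified plan.
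\end{lemma}

\begin{lemma}\label{lem:policy}
Given a feasible certified plan $Q$, we can find in polynomial time a non-adaptive policy with expected reward at least $r(Q)/72$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Apply Lemma~\ref{lem:policy} to the plan given by Lemma~\ref{lem:dp}. By Theorem~\ref{thm:struct}, the resulting policy earns $\OPT/O(m)$, and $m=O(\min\{\log n,\log\log W\})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dp}]
For $x,y\in V$, let $\len(x,Q,y)$ be the length of the walk that starts at $x$, follows the vertices of $Q$, and ends at $y$. A \emph{context} for a node $p$ is the restriction $\sigma$ of a cap assignment to $\Anc(p)$. It determines $\price(v,p)$ for every $v$.

A \emph{state} is a tuple $(p,\sigma,x,y,g)$, where $\sigma$ is a context for $p$, $x,y\in V$, and $g\in\{0,\dots,\sigma_p\}$. A \emph{solution} for this state consists of a plan $Q$ with all nodes in $I(p)$, and an extension of $\sigma$ to $I(p)$ in which no cap exceeds that of its parent. We require that
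\begin{itemize}
\item $g/3\le r(Q)\le g$;
\item (C1) holds at all nodes of $I(p)$, and (C2) holds for all pairs of $Q$.
\end{itemize}
The \emph{cost} of the solution is $\len(x,Q,y)$. We process the tree from the leaves upward. For each state, we store the cheapest of the following candidates, if any exists.

\begin{enumerate}
\item \emph{Empty plan.} If $g=0$, take the empty plan, and give cap $1$ to all nodes below $p$.

\item \emph{One node.} If $g>0$, let
\[
E=\{v:\ 0<r_v(p)\le g,\ \ \price(v,p)\le18\,r_v(p)\}.
\]
Give each $v\in E$ reward $r_v(p)$, and give all other vertices reward $0$. Call an integer $D$ \emph{successful} if $D\ge d(x,y)$ and the $3$-approximation of Theorem~\ref{thm:p2p}, with endpoints $x,y$ and bound $D$, collects at least $g/3$. If $B$ is successful, use bisection on $\{-1,\dots,B\}$ to find a successful $D$ such that $D-1$ is not successful. (This does not require success to be monotone in $D$.) List the distinct vertices of $E$ on the corresponding walk, in order of first visit.

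If their reward exceeds $g$, trim the list as follows. If some listed vertex has reward at least $g/2$, keep only that vertex. Otherwise, delete vertices one at a time until the reward is at most $g$. Either way, the reward ends in $[g/2,g]$. Pair each remaining vertex with $p$, and give cap $1$ to all nodes below $p$. This candidate has cost at most $D$.

\item \emph{Split.} Suppose that $p$ has children $p'<p''$. Try all contexts $\sigma'$ for $p'$ and $\sigma''$ for $p''$ that extend $\sigma$, all $z\in V$, and all ways to write $g=g'+g''$. If solutions are stored for both $(p',\sigma',x,z,g')$ and $(p'',\sigma'',z,y,g'')$, concatenate their plans and combine their caps. By the triangle inequality, the cost is at most the sum of the two costs.
\end{enumerate}

Every candidate is a solution for its state. In particular, (C1) holds at $p$ because $r(Q)\le g\le\sigma_p$. In case 3, every node of $I(p')$ is smaller than every node of $I(p'')$, and neither is an ancestor of the other, so the concatenation is a plan.

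Among the states at the root of the tree that have $x=\rho$ and store a solution of cost at most $B$, we choose one with the largest $g$. We return its plan, which is feasible and certified.

\smallskip\noindent\emph{Reward.}
Let $Q^*$ be a feasible plan certified by $\lambda$. We claim that, for every node $p$ and all $x,y$ with $\len(x,Q^*_p,y)\le B$, the state
\[
\bigl(p,\ \lambda|_{\Anc(p)},\ x,\ y,\ r(Q^*_p)\bigr)
\]
stores a solution of cost at most $\len(x,Q^*_p,y)$. This tuple is a state by (C1). We prove the claim by induction from the leaves.

If $Q^*_p$ is empty, candidate 1 suffices. If $p$ itself occurs in $Q^*$, then every pair of $Q^*_p$ has node $p$. Its vertices are then distinct, and they belong to $E$ by (C2). So every $D\ge\len(x,Q^*_p,y)$ is successful, and the bisection in case 2 ends with $D\le\len(x,Q^*_p,y)$.

Otherwise, $Q^*_p$ is $Q^*_{p'}$ followed by $Q^*_{p''}$. Let $z$ be the last vertex of $Q^*_{p'}$, or $x$ if that plan is empty. Then
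\[
\len(x,Q^*_{p'},z)+\len(z,Q^*_{p''},y)=\len(x,Q^*_p,y),
\]
and case 3 together with the induction hypothesis proves the claim.

Apply the claim at the root of the tree, with $x=\rho$ and $y$ the last vertex of $Q^*$. It shows that the chosen state has $g\ge r(Q^*)$. So the returned plan has reward at least $r(Q^*)/3$.

\smallskip\noindent\emph{Running time.}
A context for $p$ is a non-increasing sequence of some fixed length $k\le m$ over $1+\log\Lambda$ values. There are $\binom{k+\log\Lambda}{k}\le2^{m+\log\Lambda}=M\Lambda$ such sequences. So there are $O(M^2\Lambda^2n^2)$ states, which is polynomial in $n$. Each state requires polynomially many splits and $O(\log B)$ calls to Theorem~\ref{thm:p2p}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:policy}]
Let $Q=(v_1,p_1),(v_2,p_2),\dots$, and write $r_i=r_{v_i}(p_i)$. We first bound the delay that pairs cause to later pairs.

Let $k<i$, and let $a$ be the lowest common ancestor of $p_k$ and $p_i$. Then $p_k\le a\le p_i$, so $\Up(a)\subseteq\Up(p_k)\cap\Anc(p_i)$. By~\eqref{eq:tele},
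\[
q_{v_k}(p_i)\le q_{v_k}(a)\le\sum_{b\in\Up(p_k)\cap\Anc(p_i)}h_{v_k}(b).
\]
Multiply by $r_i$ and sum over all $k<i$. Since $b\in\Anc(p_i)$ exactly when $p_i\in I(b)$, properties (C1) and (C2) give
\begin{equation}\label{eq:delay}
\sum_ir_i\sum_{k<i}q_{v_k}(p_i)\le\sum_k\sum_{b\in\Up(p_k)}h_{v_k}(b)\,r(Q_b)\le\sum_k\price(v_k,p_k)\le18\,r(Q).
\end{equation}

For $\xi\in\{0,1\}^V$, let $P_\xi$ be the non-adaptive policy that visits the vertices $v$ of $Q$ with $\xi_v=1$, in order of first occurrence. Its length is at most $B$. Let $t_v$ be the start time of such a vertex $v$. We claim that, in every outcome,
\begin{equation}\label{eq:dup}
\pi_v(t_v)\ge\sum_{i:\,v_i=v}r_i\cdot\mathbf 1\{t_v<\theta_{p_i}\}.
\end{equation}
Indeed, let $a_1<a_2<\cdots$ be the nodes that contribute to the sum. None is an ancestor of another, so $a_{s+1}\ge a_s^+$ for all $s$. The sum is therefore $\sum_s(f_v(a_s)-f_v(a_s^+))\le f_v(a_1)$. This is at most $\pi_v(t_v)$ by Claim~\ref{cl:round}(a).

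If $v_i=v$, then every vertex that precedes $v$ in $P_\xi$ occurs in $Q$ before position $i$. So by~\eqref{eq:markov} and~\eqref{eq:dup}, the expected reward of $P_\xi$ is at least
\[
F(\xi)=\sum_i\xi_{v_i}r_i\Bigl(1-\sum_{k<i:\ v_k\ne v_i}\xi_{v_k}\,q_{v_k}(p_i)\Bigr).
\]
If each $\xi_v$ equals $1$ independently with probability $1/36$, then~\eqref{eq:delay} yields
\[
\E[F(\xi)]\ge\frac{r(Q)}{36}-\frac{18\,r(Q)}{36^2}=\frac{r(Q)}{72}.
\]
Since $F$ is an explicit multilinear polynomial, the method of conditional expectations finds $\xi$ with $F(\xi)\ge r(Q)/72$ in polynomial time.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:struct}}\label{sec:proof}

Let $K=10m$. We begin by extracting one path from an optimal policy. The argument follows the martingale and stopping-time approach of~\cite{GKNR12,BN15}, which is also used in~\cite{AS24}. Those proofs bound the truncated size at each scale separately. We need to bound a sum over all the ancestors of a node.

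\begin{lemma}\label{lem:path}
There are a path $\rho,u_1,u_2,\dots$ of length at most $B$ and nodes $s_1\le s_2\le\cdots$, with $f_{u_i}(s_i)>0$ for all $i$, such that:
\begin{itemize}
\item[(a)] $\sum_if_{u_i}(s_i)\ge\OPT/8$;
\item[(b)] $\sum_i\sum_{b\in\Up(s_i)\cap\Anc(a)}h_{u_i}(b)\le K$ for every node $a$.
\end{itemize}
\end{lemma}

\begin{proof}
Run an optimal policy. Let $u_i$ be its $i$th job, let $t_i$ be the start time of this job, and let $s_i$ be the scale of $t_i$. These are determined by the history $\mathcal F_{i-1}$ before job $i$.

For a node $b$, let $g_b(x)=\min\{x/\theta_b,1\}-\min\{x/\theta_{b^+},1\}$, where the second term is $0$ if $b^+=M$. Then $g_b\ge0$ and $\E[g_b(S_v)]=h_v(b)$. For a node $a$, define
\[
Z_i^a=\sum_{b\in\Up(s_i)\cap\Anc(a)}g_b(S_{u_i}),\qquad
z_i^a=\E[Z_i^a\mid\mathcal F_{i-1}]=\sum_{b\in\Up(s_i)\cap\Anc(a)}h_{u_i}(b).
\]
Both are taken to be $0$ if there is no $i$th job. Telescoping along $\Up(s_i)$ shows that $0\le Z_i^a\le1$.

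Fix a node $b$. Every job with $b\in\Up(s_i)$ has $s_i\le b$, so it starts before time $2\theta_b$. Hence these jobs, apart from the last one, have total size less than $2\theta_b$. It follows that the sum of $g_b(S_{u_i})$ over all these jobs is at most $3$. Since $|\Anc(a)|\le m$, we have $\sum_iZ_i^a\le3m$ in every outcome.

For $Z\in[0,1]$ we have $e^{-Z}\le1-Z/2$. So $\E[e^{-Z_i^a}\mid\mathcal F_{i-1}]\le e^{-z_i^a/2}$, and iterating over $i\le n$ gives
\[
\E\Bigl[\exp\Bigl(\sum_i\bigl(z_i^a/2-Z_i^a\bigr)\Bigr)\Bigr]\le1 .
\]
If $\sum_iz_i^a>K$, then the exponent exceeds $5m-3m=2m$. This event therefore has probability at most $e^{-2m}$.

Let $i^*$ be the first index such that $\sum_{i\le i^*}z_i^a>K$ for some node $a$, and let $i^*=\infty$ if there is none. A union bound gives $\Pr[i^*<\infty]\le2^me^{-2m}\le1/2$.

The event $\{i^*=i\}$ is determined by $\mathcal F_{i-1}$. Given any such history, the expected reward from job $i$ onward is at most $\OPT$. To see this, note that a new policy can go directly from $\rho$ to $u_i$ and imitate the continuation. It travels no farther, and it starts each job no later. Consequently,
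\[
\E\Bigl[\sum_{i<i^*}\pi_{u_i}(t_i)\Bigr]\ge\OPT/2 .
\]

Fix an outcome in which this sum is at least $\OPT/2$, and keep the jobs with $i<i^*$. They satisfy (b). By Claim~\ref{cl:round}(b), we have $2\sum_{i<i^*}f_{u_i}(s_i)+n\ge\OPT/2$. This gives (a), because $n\le\OPT/4$. Finally, discard the jobs with $f_{u_i}(s_i)=0$, which include all those with $s_i=M$.
\end{proof}

\paragraph{Assigning jobs to nodes.}
Take the path given by Lemma~\ref{lem:path}. Let $p_i$ be the smallest node $p\in\Up(s_i)$ with $r_{u_i}(p)>0$, which exists by~\eqref{eq:tele}. Then $f_{u_i}(p_i)=f_{u_i}(s_i)$. Since the values of $f_{u_i}$ are zero or powers of two, $r_i:=r_{u_i}(p_i)$ is at least $f_{u_i}(s_i)/2$. Thus
\[
U:=\sum_ir_i\ge\OPT/16 .
\]
For an index $k$ and nodes $a$ and $p$, define
\[
c_k(a)=\sum_{b\in\Up(p_k)\cap\Anc(a)}h_{u_k}(b),\qquad x_p=\sum_{k:\,p_k=p}q_{u_k}(p).
\]
If $p_k\in\Anc(a)$, then $c_k(a)=q_{u_k}(p_k)$ by~\eqref{eq:tele}. Also $\Up(p_k)\subseteq\Up(s_k)$. So Lemma~\ref{lem:path}(b) implies
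\begin{equation}\label{eq:load}
\sum_{p\in\Anc(a)}x_p\ \le\ \sum_kc_k(a)\ \le\ K\qquad\text{for every node }a .
\end{equation}

\paragraph{Choosing a random antichain.}
Let $\delta=1/(4K)$. \emph{Mark} each node $p$ with probability $\delta(1+x_p)$. By~\eqref{eq:load}, these probabilities sum to at most $\delta(m+K)\le1/2$ over any set $\Anc(a)$. For each index $i$, also toss a coin that shows heads with probability $1/(1+x_{p_i})$. All marks and coins are independent.

Say that $i$ is \emph{drawn} if $p_i$ is marked and the coin of $i$ shows heads. This has probability exactly $\delta$. Say that $i$ is \emph{kept} if it is drawn and no proper ancestor of $p_i$ is marked. Let $Q$ consist of the pairs $(u_i,p_i)$ for the kept indices $i$, in path order. Define
\[
\Gamma=\sum_{i,k\text{ kept}}r_i\,c_k(p_i)=\sum_{k\text{ kept}}\ \sum_{b\in\Up(p_k)}h_{u_k}(b)\,r(Q_b).
\]

\begin{lemma}\label{lem:antichain}
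The sequence $Q$ is always a feasible plan. Moreover, $\E[r(Q)]\ge\delta U/2$ and $\E[\Gamma]\le9\delta U/4$.
\end{lemma}

\begin{proof}
Every node occurring in $Q$ is marked and has no marked proper ancestor. So none is a proper ancestor of another, and distinct nodes $p$ of $Q$ have disjoint intervals $I(p)$. Since $s_i\in I(p_i)$ and the $s_i$ are non-decreasing, the nodes of $Q$ are non-decreasing too. The vertices of $Q$ form a subsequence of the path, so $Q$ is a feasible plan.

Given that $i$ is drawn, it is kept with probability at least $1/2$. This proves the bound on $\E[r(Q)]$.

For $\Gamma$, condition on $i$ being drawn, and consider the expected sum of $c_k(p_i)$ over the drawn indices $k$.
\begin{itemize}
\item The index $k=i$ contributes $q_{u_i}(p_i)\le1$.
\item Each $k\ne i$ with $p_k=p_i$ is drawn with conditional probability $1/(1+x_{p_i})$. Together these indices contribute at most $x_{p_i}/(1+x_{p_i})\le1$.
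\item Each $k$ with $p_k\ne p_i$ is drawn independently of $i$, with probability $\delta$. By~\eqref{eq:load}, these indices contribute at most $\delta K=1/4$.
\end{itemize}
Every kept index is drawn, so $\E[\Gamma]\le\sum_i\delta r_i\cdot\frac94=9\delta U/4$.
\end{proof}

\begin{proof}[Completing the proof of Theorem~\ref{thm:struct}]
By Lemma~\ref{lem:antichain}, some outcome satisfies $r(Q)-\Gamma/9\ge\delta U/4$. Fix this outcome, and let $\lambda_b$ be the least power of two that is at least $\max\{1,r(Q_b)\}$. The vertices of $Q$ are distinct, so $r(Q)\le4n^2\le\Lambda$. Thus $\lambda$ is a cap assignment, and it satisfies (C1).

If $k$ is kept and $b\in\Up(p_k)$, then $r(Q_b)\ge r_k\ge1$, and so $\lambda_b\le2r(Q_b)$. Hence the prices of all pairs of $Q$ sum to at most $2\Gamma$. Delete the pairs that violate (C2), leaving $\lambda$ unchanged. Their total reward is at most $2\Gamma/18=\Gamma/9$. What remains is a feasible plan certified by $\lambda$, and its reward is at least
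\[
\frac{\delta U}4=\frac U{160m}\ge\frac{\OPT}{2560m}.\qedhere
\]
\end{proof}

\section{\csko{} with cancellations}\label{sec:cancel}

In this variant, a policy may abandon a running job permanently and give up its reward. Alem\'an Espinosa and Swamy~\cite[Section 6]{AS24} show that an $\alpha$-approximation for \csko{} yields an $O(\alpha)$-approximation for the variant, with polynomial overhead. Their reduction calls the \csko{} algorithm on the instance in which all outcomes of size at most $W/2$ have their reward set to zero. This changes neither $n$ nor $W$, so Theorem~\ref{thm:alg} gives the following.

\begin{corollary}
\csko{} with cancellations has a polynomial-time $O(\min\{\log n,\log\log W\})$-approximation algorithm.
\end{corollary}

\section{A tight adaptivity gap for \cso}\label{sec:cso}

In \cso, a job is rewarded if the total travel and processing time at its completion is within the single budget. Bansal and Nagarajan~\cite{BN15} proved that the adaptivity gap is $O(\log\log B)$ when this budget is $B$. It remains to prove the matching lower bound.

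\begin{proof}[Proof of Theorem~\ref{thm:cso}]
Let $m,N,B,W$ and $d$ be as in Section~\ref{sec:lb}. The new instance has root $(\rho,0)$, and a vertex $(v,t)$ for all $0\le v<N$ and $t\in[B]$. Its metric and budget are
\[
d'\bigl((u,s),(v,t)\bigr)=W\cdot\max\{d(u,v),|s-t|\},\qquad B'=(B+1)W .
\]
Vertex $(v,t)$ has an independent copy of the job of $v$, except that the size for type $m$ is increased by $(B-t)W$. So $(v,t)$ is rewarded exactly when it has type $m$ and the travel and processing time before it total less than $tW+2^{v+1}$.

An adaptive policy can imitate $\mathcal A$ as follows. When $\mathcal A$ arrives at $v$ having travelled a total distance $t$, the new policy arrives at $(v,t)$. Its travel time is then exactly $tW$, and its processing time is less than $2^{v+1}$. By the proof of Theorem~\ref{thm:adaptive}, it earns at least $1/16$.

Now consider a non-adaptive policy. Its travel time to $(v,t)$ is at least $tW$. So $(v,t)$ can be rewarded only if the earlier jobs have total size less than $2^{v+1}$. The travel time must also be less than $tW+2^{v+1}<(B+1)W$. Hence the first coordinates of the path up to $(v,t)$ form a walk of $d$-length at most $B$.

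Apply Theorem~\ref{thm:nonadaptive} to the longest prefix of first coordinates that has $d$-length at most $B$. That theorem allows repeated vertices, and increasing sizes cannot increase the number of on-time terms. The policy therefore earns at most $36/m$. So the adaptivity gap is at least $m/576$, while $\log\log B'=\Theta(m)$.
\end{proof}

\end{document}
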